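\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{On the Exact Calibration of the Bayesian Bootstrap\\ under Treatment Effect Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a randomized experiment with independent assignments, arbitrary known treatment probabilities, and bounded nonnegative outcomes. Neyman-type inference for the average treatment effect is conservative in large samples, by an amount that depends on the unobservable individual effects. We show that this phenomenon has an exact finite-sample form. The Bayesian bootstrap of the Horvitz--Thompson statistic, with one pseudo-observation, is calibrated for the average effect under a random exponential reweighting of the units. Its one-sided error probability is at most $\alpha$, and becomes at least $\alpha$ when the pseudo-observation is moved to the other end of the range. This holds for every sample size, every level, and every table of potential outcomes. As a consequence, $e$ times the bootstrap $p$-value is valid for the weak null $H_{\leq 0N}:\tau\le 0$. At conventional levels, this consequence extends to bounded outcomes in matched pairs and completely randomized experiments. For binary outcomes in Bernoulli and matched pairs designs, the $p$-value is that of a Fisher randomization test. The proof decomposes the sampling law exactly into one-dimensional chains, and includes a short proof of the Vlassis--Thomas theorem on Gaffke's test.
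\end{abstract}

\section{Introduction}

Since Neyman \cite{neyman}, design-based inference for an average treatment effect has been understood to be conservative. Consider $n$ units with fixed potential outcomes $Y_i(1),Y_i(0)$, individual effects $\tau_i=Y_i(1)-Y_i(0)$, and sample average treatment effect $\tau=n^{-1}\sum_i\tau_i$. Suppose that unit $i$ is treated ($A_i=1$) with known probability $\rho_i\in(0,1)$, independently across units, and write $Y_i=Y_i(A_i)$. The Horvitz--Thompson summands
\begin{equation}\label{eq:HT}
X_i=\frac{A_iY_i}{\rho_i}-\frac{(1-A_i)Y_i}{1-\rho_i}
\end{equation}
are independent with means $\tau_i$, and
\begin{equation}\label{eq:neyman}
\E\sum_i X_i^2=\operatorname{Var}\Big(\sum_i X_i\Big)+\sum_i\tau_i^2 .
\end{equation}
The last term cannot be identified from the experiment. Identities such as \eqref{eq:neyman} underlie the asymptotic validity of Wald tests and of studentized Fisher randomization tests (FRTs) under the weak null \cite{wuding}. They concern only second moments, so they do not determine error probabilities in finite samples.

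Finite-sample results are available mainly for binary outcomes. Rigdon and Hudgens \cite{rigdon} maximize randomization $p$-values over compatible tables. Sudijono, Dobriban and Tchetgen Tchetgen \cite{sdt} prove that one ordinary FRT is valid under the weak null in three balanced designs, and that twice its $p$-value is valid in any exchangeable design. They show that exact validity fails for non-binary outcomes, and ask for powerful and tractable tests in the bounded case. The general-purpose methods there rest on concentration inequalities \cite{freidling,sandoval}.

A separate literature treats observations with a \emph{common} mean. Gaffke \cite{gaffke} conjectured that the Bayesian bootstrap \cite{rubin}, augmented by one pseudo-observation, gives a valid test in that setting. Vlassis and Thomas \cite{vt} proved this, Ming et al.\ \cite{ming} established the efficiency of the resulting interval, and Rodr\'iguez \cite{rodriguez} gave a correction for sampling without replacement. Under the weak null, the means $\tau_i$ differ and take both signs, so these results do not apply.

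This note identifies what the Bayesian bootstrap is calibrated for when the means differ. Let $W_1,\dots,W_n$ be standard exponential variables, independent of each other and of the experiment, and define the \emph{reweighted effect}
\[
\tau_W=\frac1n\sum_{i=1}^n W_i\tau_i .
\]
Then $\E\tau_W=\tau$, and the variance of $n\tau_W$ is the unidentified term in \eqref{eq:neyman}. We prove that the bootstrap distribution function, evaluated at $n\tau_W$, is uniformly distributed up to the placement of a single pseudo-observation. Thus \eqref{eq:neyman} is the second-moment version of a finite-sample statement about whole distributions. That a random estimand can remove Neyman's conservativeness in large samples is known from work on the effect on the treated \cite{robins,sekhon}. Here the estimand is independent of the assignment, which lets us pass back to $\tau$.

The result falls short of a complete answer to the question in \cite{sdt} in two respects. For the fixed estimand $\tau$, our guarantee loses a factor $e$ in the level. The two-sided calibration also needs a sign condition, which holds for \eqref{eq:HT} but generally not for centered statistics.

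\section{Main Results}

We first fix notation. Let $X_1,\dots,X_n$ be independent with means $\tau_i$ and values in $[-\gamma,\beta]$, where $\gamma,\beta>0$ are known. Define $\tau$ and $\tau_W$ as above, and put $S=\sum_iX_i$ and $V^2=\sum_iX_i^2$. Let $E_0,\dots,E_n$ be further independent standard exponentials, and let $\Prob_*$ denote probability over them with the data held fixed. The two bootstrap distribution functions are
\[
F^-(t)=\Prob_*\Big(\sum_{i=1}^n X_iE_i-\gamma E_0\le t\Big),\qquad
F^+(t)=\Prob_*\Big(\sum_{i=1}^n X_iE_i+\beta E_0\le t\Big).
\]
The bootstrap $p$-value is $p_B=F^-(0)$, which is Gaffke's statistic. We say that the \emph{sign condition} holds if
\begin{equation}\tag{S}\label{eq:S}
\Prob(X_i\text{ lies strictly between }0\text{ and }\tau_i)=0,\qquad i=1,\dots,n.
\end{equation}
It holds if $\tau_i=0$, if $X_i$ is constant, or if $X_i$ has at most one positive and at most one negative possible value. It places no restriction on the size of the $\tau_i$.

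\paragraph{Exact Calibration.} Our main result bounds the error probability from both sides.

\begin{theorem}\label{thm:main}
Under \eqref{eq:S}, for every $n$ and every $\alpha\in(0,1)$,
\begin{equation}\label{eq:bracket}
\Prob\big(F^-(n\tau_W)\le\alpha\big)\ \le\ \alpha\ \le\ \Prob\big(F^+(n\tau_W)<\alpha\big).
\end{equation}
The first inequality requires only $X_i\ge-\gamma$ and finite means.
\end{theorem}

Let $Q^\pm_\alpha$ be the $\alpha$-quantile of $F^\pm$. By \eqref{eq:bracket}, the interval $[Q^-_{\alpha/2}/n,\ Q^+_{1-\alpha/2}/n]$ covers $\tau_W$ with probability at least $1-\alpha$. There is little room to improve it: any lower bound that is always at least $Q^+_\alpha/n$ fails with probability at least $\alpha$, at every table. The analyst never draws the weights $W_i$. The guarantee says that the expected fraction of reweightings whose effect is missed is at most $\alpha$.

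When all $\tau_i=0$, we have $\tau_W=0$, and the first inequality is the Vlassis--Thomas theorem in its essential mean-zero case. The exponential law of the weights cannot be replaced. Take $n=1$ and $X_1\equiv1$, and let $\gamma\downarrow0$. The first inequality then forces $W_1$ to dominate a standard exponential stochastically, so a mean-one weight must be exponential.

The next proposition shows that the two sides of \eqref{eq:bracket} are close.

\begin{proposition}\label{prop:approx}
For every sample with $V>0$ and every $t$,
\[
0\le F^-(t)-F^+(t)\le\frac{\beta+\gamma}{V},\qquad
\Big|F^\pm(t)-\Phi\Big(\frac{t-S}{V}\Big)\Big|\le\frac{3\max(\beta,\gamma)}{V}.
\]
Consequently, under \eqref{eq:S}, for every $\delta>0$,
\[
\alpha-\delta-\Prob\big(V<(\beta+\gamma)/\delta\big)\ \le\ \Prob\big(F^-(n\tau_W)\le\alpha\big)\ \le\ \alpha .
\]
\end{proposition}

\paragraph{The Weak Null.} Because $\tau_W$ is independent of the data and has mean $\tau$, Theorem \ref{thm:main} yields inference for $\tau$. Write $\log_+x=\max(\log x,0)$.

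\begin{theorem}\label{thm:weak}
Assume \eqref{eq:S}, and let $q=F^-(n\tau)$. Then $\E\log_+(c/q)\le c$ for all $c\in(0,1]$, and $\Prob(q\le\alpha)\le e\alpha$ for all $\alpha\in(0,1)$. The same bounds hold for $p_B$ under $H_{\le0N}:\tau\le0$.
\end{theorem}

The first bound is the one satisfied, with equality, by a uniform variable. Applying the second bound to $X_i$ and to $-X_i$ shows that $[Q^-_{\alpha/(2e)}/n,\ Q^+_{1-\alpha/(2e)}/n]$ is a $1-\alpha$ confidence interval for $\tau$.

\paragraph{Bernoulli Randomized Experiments.} For outcomes in $[0,1]$, the summand \eqref{eq:HT} takes one nonnegative and one nonpositive value. Hence \eqref{eq:S} holds for every table, and Theorems \ref{thm:main} and \ref{thm:weak} apply with $\gamma=\max_i(1-\rho_i)^{-1}$ and $\beta=\max_i\rho_i^{-1}$. The design need not be balanced or exchangeable. After adjusting the bounds, the same conclusions hold for cluster totals under independent cluster assignment. They also hold for comparing two arms of a multi-arm Bernoulli experiment, with $X_i=0$ in the other arms.

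\paragraph{Binary Outcomes.} Here the bootstrap reproduces familiar randomization tests. Let $\Gamma_k$ denote a sum of $k$ standard exponentials, with different occurrences independent. Suppose that $\rho_i\equiv\rho$, and that $k$ treated events and $l$ control events are observed. Then
\[
p_B=\Prob\big(\Gamma_k/\rho\le\Gamma_{l+1}/(1-\rho)\big)=\Prob\big(\Bin(k+l,\rho)\ge k\big).
\]
This is the FRT based on the number of treated events. Condition \eqref{eq:S} also holds whenever $X_i\in\{-1,0,1\}$. With $\gamma=1$, the choice $X_i=(2A_i-1)(2Y_i-1)$ in a balanced Bernoulli experiment gives the centered Horvitz--Thompson FRT of \cite{sdt}. Treated-minus-control differences in matched pairs give McNemar's exact test.

\paragraph{Matched Pairs, Complete Randomization, and Centering.} With non-binary outcomes, pair differences and centered summands can violate \eqref{eq:S}. A one-sided guarantee survives at conventional levels.

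\begin{theorem}\label{thm:general}
Suppose that the $X_i$ are independent with $|X_i|\le\gamma$, and let $0<\alpha\le e^{-3}\approx0.0498$.
\begin{enumerate}
\item[(a)] Suppose that each $X_i$ takes at most two values $a_i\le b_i$, and let $c_i$ be the point of $[a_i,b_i]$ closest to zero. Then
\[
\Prob\Big(F^-\Big(\sum_i\big\{c_i+W_i(\tau_i-c_i)\big\}\Big)\le\alpha\Big)\le\alpha .
\]
\item[(b)] For arbitrary laws, $\Prob(F^-(n\tau)\le\alpha)\le e\alpha$. In particular, $e\,p_B$ is valid under $H_{\le0N}$ at all levels up to $e^{-2}$.
\end{enumerate}
\end{theorem}

For outcomes in $[0,1]$, this applies with $\gamma=1$ to pair differences and to the centered summands $(2A_i-1)(2Y_i-1)$. It also applies to a balanced completely randomized experiment. After observing the assignment, pair the treated and control units uniformly at random. Given the unordered pairs, the design is a matched pairs design, and the average of the pair means is $\tau$.

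For other allocations, use random blocks with prescribed sizes and numbers of treated units, each containing both arms. Let $X_i$ be the block size times the difference in means within block $i$, and let $\gamma$ be the largest block size. The means of these variables sum to the total effect, so part (b) again tests the weak null.

\section{Comparison with Other Procedures}

The comparisons here are analytic; we report no simulations. Suppose that $\beta$ and $\gamma$ are fixed and $V\to\infty$. By Proposition \ref{prop:approx}, the 95\% interval for $\tau_W$ has half-width $(1.96+o(1))V/n$. The 95\% interval for $\tau$, which is valid in finite samples, has half-width $(2.36+o(1))V/n$. An exponential tail bound $\exp(-z^2/2)$ with the same variance proxy gives the multiplier $\sqrt{2\log40}\approx2.72$. The factor $e$ therefore costs less than a Chernoff bound does.

Using the uncentered summands \eqref{eq:HT} replaces the variance of an arm by its second moment. If a fraction $\pi<1$ of the potential outcomes in that arm is nonzero, Cauchy--Schwarz shows that the ratio is at most $1/(1-\pi)$. The exact calibration in Theorem \ref{thm:main} is thus nearly free for sparse outcomes.

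The $p$-value is also easy to compute. For $a<0<b$, equation \eqref{eq:one} below gives
\[
(b-a)\,\Prob(Y+aE+bE'\le0)=b\,\Prob(Y+bE\le0)-a\,\Prob(Y+aE\le0).
\]
Removing positive and negative coefficients in a fixed order evaluates $p_B$ in $O(n^2)$ operations.

\section{Discussion}

The validity proofs in \cite{sdt} find a statistic conditionally on which the sampling distribution has lighter tails than the reference distribution. Our argument has the same form. The conditioning variable is a random chain, and Proposition \ref{prop:merge} shows that such chains can be combined across independent parts of an experiment. This gives a route to finite-sample validity that uses neither symmetry nor lattice structure.

We leave two questions open. The first is whether Theorem \ref{thm:main} holds without \eqref{eq:S}. The second is whether the factor $e$ can be removed at conventional levels when $|X_i|\le\gamma$. Example \ref{ex:factor} shows that restrictions on both the level and the range are needed for the latter.

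\appendix

\section{Proofs}

Throughout, $E,E',E_0,E_1,\dots$ are independent standard exponentials. We write $F_Y$ and $f_Y$ for the distribution function and density of $Y$. A nonzero linear combination of independent exponentials has a log-concave density and a log-concave distribution function.

If $Y$ is independent of $E$ and $c\neq0$, then
\begin{equation}\label{eq:one}
F_Y-F_{Y+cE}=c\,f_{Y+cE}.
\end{equation}
Indeed, for $c>0$ both sides at $z$ equal $\E[e^{-(z-Y)/c}\mathbf 1\{Y\le z\}]$, and the case $c<0$ is symmetric. The density in \eqref{eq:one} is continuous whenever $Y$ has no atoms. Applying \eqref{eq:one} to $Y+aE$ and to $Y+bE'$ and subtracting gives, for nonzero $a$ and $b$,
\begin{equation}\label{eq:two}
F_{Y+aE}-F_{Y+bE}=(b-a)\,f_{Y+aE+bE'}.
\end{equation}

The plan is to write the joint law of the data and a discretization of the weights as a mixture of laws on totally ordered sets. On each of these sets, validity is immediate. The use of chains, likelihood-ratio monotonicity, and the reduction to two-point laws come from \cite{vt}, where a product law is \emph{dominated} by inserting one mean-zero variable at a time. We use different chain masses, which make the decomposition an identity and allow two entire chains to be merged. This is what accommodates nonzero means.

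\subsection{Chains}

A \emph{chain} is a finite list of steps $(a_1,b_1),\dots,(a_m,b_m)$ with $m\ge1$, $a_j\le0\le b_j$, and $a_j<b_j$. Its \emph{state} $j\in\{0,\dots,m\}$ is the list of coefficients $(b_1,\dots,b_j,a_{j+1},\dots,a_m)$. Put
\[
Z_j=\sum_{l\le j}b_lE_l+\sum_{l>j}a_lE_l .
\]
With the conventions $a_0=-1$ and $b_{m+1}=1$, define $R_j=Z_j+a_jE_0$ for $0\le j\le m$, and $R_{m+1}=Z_m+b_{m+1}E_0$. Then
\begin{equation}\label{eq:R}
R_j=Z_j+a_jE_0,\qquad R_{j+1}\stackrel{(d)}{=}Z_j+b_{j+1}E_0,\qquad 0\le j\le m.
\end{equation}
Hence the numbers $q_j=\Prob(R_j<0)$ decrease from $q_0=1$ to $q_{m+1}=0$. The \emph{chain law} gives state $j$ mass $q_j-q_{j+1}$.

\begin{lemma}\label{lem:valid}
Suppose that $a_j\ge-\gamma$ for $1\le j\le m$, and let $K_j=\Prob(Z_j-\gamma E_0<0)$. If $J$ has the chain law, then $\Prob(K_J\le\alpha)\le\alpha$.
\end{lemma}

\begin{proof}
We have $K_0=1=q_0$ and $K_j\ge q_j$ for $j\ge1$. If some state has $K_j\le\alpha$, let $j_*$ be the first. Then $\Prob(K_J\le\alpha)\le\Prob(J\ge j_*)=q_{j_*}\le\alpha$.
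\end{proof}

A \emph{shuffle} of two chains interleaves their steps while preserving the order within each. It is again a chain. Its states are pairs of states of the original chains, lying along a monotone lattice path.

\begin{proposition}[Merging]\label{prop:merge}
The product of two chain laws is a mixture of the chain laws of their shuffles.
\end{proposition}

\begin{proof}
Use tildes for the second chain, and take its exponentials independent of those of the first. We may assume that all $a_j,b_j,\tilde a_k,\tilde b_k$ are nonzero. Indeed, each $R_j$ has a nonzero coefficient and so has no atom at zero. All the chain masses are therefore continuous in the steps, and the mixture weights range over a compact simplex.

\textit{A random shuffle.} Let $f_j$ and $\tilde f_k$ be the densities of $R_j$ and $\tilde R_k$. For $0\le j\le m+1$ and $0\le k\le\tilde m+1$, set
\[
g_{jk}=\int_{-\infty}^{\infty}f_j(z)\tilde f_k(-z)\,dz,\qquad
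G_{jk}=\int_{-\infty}^{0}f_j(z)\tilde f_k(-z)\,dz,\qquad
\theta_{jk}=G_{jk}/g_{jk}.
\]
The denominator vanishes only at $(0,0)$ and $(m+1,\tilde m+1)$, where we put $\theta_{jk}=0$. Thus $\theta_{jk}g_{jk}=G_{jk}$ always. Since $R_0,\tilde R_0<0<R_{m+1},\tilde R_{\tilde m+1}$, the boundary values are
\begin{equation}\label{eq:boundary}
\theta_{j0}=\theta_{m+1,k}=0\ \text{ for all }j,k,\qquad
\theta_{0k}=1\ \ (k\ge1),\qquad \theta_{j,\tilde m+1}=1\ \ (j\le m).
\end{equation}

For $1\le j<m$, the density $\varphi$ of $Z_j$ is positive and log-concave. By \eqref{eq:R},
\[
\frac{f_{j+1}(z)}{\varphi(z)}=\int_0^\infty\frac{\varphi(z-b_{j+1}s)}{\varphi(z)}\,e^{-s}\,ds
\]
is nondecreasing in $z$, and likewise $f_j/\varphi$ is nonincreasing. So $f_{j+1}/f_j$ is nondecreasing, and the same holds for the second chain. Together with \eqref{eq:boundary}, this shows that $\theta_{jk}$ is nonincreasing in $j$ and nondecreasing in $k$.

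Draw $U$ uniformly from $(0,1)$. For $1\le j\le m$, take step $j$ of the first chain when the second chain is in state
\[
\kappa_j=\#\{1\le k\le\tilde m:\theta_{jk}\le U\}.
\]
The $\kappa_j$ are nondecreasing, so they define a shuffle. It takes step $j$ of the first chain at state $k$ of the second with probability $\theta_{j,k+1}-\theta_{jk}$. It takes step $k$ of the second chain at state $j$ of the first with probability $\theta_{jk}-\theta_{j+1,k}$. The values of $q$ attached to these two steps in the shuffle are, respectively,
\[
H_{jk}=\Prob(R_j+\tilde Z_k<0),\qquad L_{jk}=\Prob(Z_j+\tilde R_k<0).
\]

\textit{The mass of a state.} A chain law gives each state the value of $q$ on entering it minus the value on leaving it. The mixture therefore gives the state $(j,k)$ mass
\begin{align*}
M_{jk}={}&(\theta_{j,k+1}-\theta_{jk})H_{jk}+(\theta_{jk}-\theta_{j+1,k})L_{jk}\\
&-(\theta_{j+1,k+1}-\theta_{j+1,k})H_{j+1,k}-(\theta_{j,k+1}-\theta_{j+1,k+1})L_{j,k+1}.
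\end{align*}
This formula also holds on the boundary. By \eqref{eq:boundary}, the fictitious steps numbered $0$, $m+1$ and $\tilde m+1$ have coefficient zero, with two exceptions. One enters $(0,0)$ with coefficient one and value $H_{00}=1$. The other leaves $(m,\tilde m)$ with coefficient one and value $L_{m,\tilde m+1}=0$.

Collect the terms multiplying each $\theta$, and apply \eqref{eq:two} with $Y=Z_j+\tilde Z_k$:
\begin{align*}
M_{jk}={}&\theta_{jk}(L_{jk}-H_{jk})+\theta_{j,k+1}(H_{jk}-L_{j,k+1})\\
&+\theta_{j+1,k}(H_{j+1,k}-L_{jk})+\theta_{j+1,k+1}(L_{j,k+1}-H_{j+1,k})\\
={}&(a_j-\tilde a_k)G_{jk}+(\tilde b_{k+1}-a_j)G_{j,k+1}\\
&+(\tilde a_k-b_{j+1})G_{j+1,k}+(b_{j+1}-\tilde b_{k+1})G_{j+1,k+1}.
\end{align*}
Let $\Delta=F_{R_j}-F_{R_{j+1}}$ and $\tilde\Delta=F_{\tilde R_k}-F_{\tilde R_{k+1}}$. By \eqref{eq:one} and \eqref{eq:R},
\[
\Delta=b_{j+1}f_{j+1}-a_jf_j,\qquad \Delta'=f_j-f_{j+1},
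\]
and similarly for $\tilde\Delta$. The expression for $M_{jk}$ is thus the integral of an exact derivative:
\[
M_{jk}=\int_{-\infty}^0\Big\{\Delta'(z)\tilde\Delta(-z)-\Delta(z)\tilde\Delta'(-z)\Big\}\,dz
=\Delta(0)\tilde\Delta(0)=(q_j-q_{j+1})(\tilde q_k-\tilde q_{k+1}).
\]
This is the product law.
\end{proof}

\subsection{Proofs for Exact Calibration}

A chain with the single step $(a,b)$ represents a mean-zero variable. The next lemma represents a variable with nonzero mean, together with an independent geometric count. In the limit, this count becomes the weight $W_i$.

\begin{lemma}\label{lem:unit}
Let $X\in\{a,b\}$ have mean $\mu$, where $a\le0\le b$ and $a<\mu<b$. Fix $\varepsilon>0$. Let $N$ be independent of $X$, with $\Prob(N=k)=(1-r)r^k$ for $k\ge0$, where $r=|\mu|/(|\mu|+\varepsilon)$. Then the law of $(X,N)$ is a mixture of chain laws. Here $(x,k)$ is represented by a state consisting of $x$, $k$ copies of $-\varepsilon\sgn\mu$, and zeros. All low values of the steps are at least $\min(a,-\varepsilon)$.
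\end{lemma}

\begin{proof}
Negating all coefficients and reversing the order of a chain preserves the masses of its states. So we may assume $\mu\ge0$, in which case $b>0$.

Put $h=b-a$ and $\lambda=b/(b+\varepsilon)$. For $g\ge0$, let $C_g$ be the chain with the step $(a,b)$ followed by $g$ steps $(-\varepsilon,0)$. Its states are $(a,g),(b,g),(b,g-1),\dots,(b,0)$. By memorylessness,
\[
\Prob(bE+aE'-\varepsilon\Gamma_g>0)=\frac bh\lambda^g,\qquad \Prob(bE-\varepsilon\Gamma_k>0)=\lambda^k .
\]
The chain law of $C_g$ therefore gives mass $(b/h)\lambda^g$ to $(a,g)$, mass $(-a/h)\lambda^g$ to $(b,g)$, and mass $(1-\lambda)\lambda^k$ to $(b,k)$ for $k<g$.

Let $s=r/\lambda$. Since $\mu<b$,
\[
1-s=\frac{\varepsilon(b-\mu)}{b(\mu+\varepsilon)}>0 .
\]
Choose $C_g$ with probability $(1-s)s^g$. The resulting masses of $(a,k)$ and $(b,k)$ are
\[
(1-s)\frac bh\,r^k
\qquad\text{and}\qquad
\Big\{(1-s)\frac{-a}{h}+s(1-\lambda)\Big\}r^k .
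\]
Both are proportional to $r^k$. Hence the two coordinates are independent, and the second has the law of $N$. The first equals $a$ with probability $(1-s)b/\{h(1-r)\}=(b-\mu)/h=\Prob(X=a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with the first inequality. Any nondegenerate law $\nu$ with mean $\mu$ is a mixture of $\delta_\mu$ and two-point laws with the same mean \cite{vt}. Explicitly, $\delta_\mu$ has weight $\nu\{\mu\}$, and the law with mean $\mu$ on $\{a,b\}$, where $a<\mu<b$, has weight
\[
(b-a)\,\nu(da)\,\nu(db)\Big/\int(x-\mu)_+\,\nu(dx).
\]
Under \eqref{eq:S}, almost every such pair satisfies $a\le0\le b$. Conditioning on the mixture components leaves the $\tau_i$ unchanged. We may therefore assume that each $X_i$ is constant or is as in Lemma \ref{lem:unit}. Variables identically equal to zero can be deleted. If none remain, then $F^-(n\tau_W)=1$ and there is nothing to prove.

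Fix $0<\varepsilon<\min(1,\gamma)$. If $X_i$ is constant, let $X_i^\varepsilon$ equal $X_i$ with probability $1-\varepsilon$ and zero otherwise, independently across $i$. For the other units, let $X_i^\varepsilon=X_i$. Let $N_i$ be the independent counts that Lemma \ref{lem:unit} attaches to the $X_i^\varepsilon$.

By that lemma and repeated use of Proposition \ref{prop:merge}, the law of $(X_i^\varepsilon,N_i)_{i\le n}$ is a mixture of chain laws whose steps have low values at least $-\gamma$. Lemma \ref{lem:valid} then gives $\Prob(K_\varepsilon\le\alpha)\le\alpha$ for all $\alpha$, where
\[
K_\varepsilon=\Prob_*\Big(\sum_iX_i^\varepsilon E_i-\gamma E_0<\sum_i\varepsilon\sgn(\tau_i)\,\Gamma_{N_i}\Big).
\]
The probability $\Prob_*$ here is over the exponentials and the independent gamma variables, with $(X^\varepsilon,N)$ fixed.

Let $F^-_\varepsilon$ be $F^-$ computed from $X^\varepsilon$. Because of the term $\gamma E_0$, it is Lipschitz with constant $1/\gamma$. Also $\E_*|\Gamma_k-k|\le\sqrt k$ and $\E N_i\le|\tau_i|/\varepsilon$. Hence
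\[
\E\Big|K_\varepsilon-F^-_\varepsilon\Big(\sum_i\varepsilon\sgn(\tau_i)N_i\Big)\Big|
\le\frac1\gamma\sum_i\sqrt{\varepsilon|\tau_i|}\longrightarrow0
\qquad(\varepsilon\downarrow0).
\]
Moreover, $\Prob(X^\varepsilon\ne X)\to0$, and the variables $\varepsilon\sgn(\tau_i)N_i$ are independent of $X^\varepsilon$ and converge jointly in law to $\tau_iW_i$. Thus $K_\varepsilon$ converges in law to $F^-(n\tau_W)$. For $\alpha'>\alpha$, the portmanteau theorem gives $\Prob(F^-(n\tau_W)<\alpha')\le\alpha'$. Letting $\alpha'\downarrow\alpha$ proves the first inequality. No upper bound on the $X_i$ was used.

The variables $-X_i$ satisfy \eqref{eq:S} and are bounded below by $-\beta$. Applying the first inequality to them at level $1-\alpha$ gives $\Prob(1-F^+(n\tau_W)\le1-\alpha)\le1-\alpha$. This is the second inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:approx}]
A log-concave density with variance $\sigma^2$ is bounded by $1/\sigma$ \cite[Lemma 5.5]{lv}. Apply \eqref{eq:two} with $Y=\sum_iX_iE_i$, which has variance $V^2$, to obtain the first bound.

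Similarly, \eqref{eq:one} gives $|F^\pm-F_Y|\le\max(\beta,\gamma)/V$. The Berry--Esseen inequality for independent summands holds with constant $0.56$ \cite{shevtsova}, and $\E|E-1|^3<2.5$. Therefore $|F_Y(t)-\Phi((t-S)/V)|\le1.4\max(\beta,\gamma)/V$, which proves the second bound.

Finally, if $F^+(n\tau_W)<\alpha-\delta$ and $V\ge(\beta+\gamma)/\delta$, then $F^-(n\tau_W)\le\alpha$. The last claim follows from Theorem \ref{thm:main}; it is trivial when $\delta\ge\alpha$.
\end{proof}

\subsection{Proofs for the Weak Null}

The constant $e$ below is that of Gr\"unbaum's inequality for log-concave laws, which was combined with the Vlassis--Thomas theorem in \cite{fu} for a different purpose.

\begin{proof}[Proof of Theorem \ref{thm:weak}]
For fixed data, $F^-$ is positive and log-concave, so $t\mapsto\log_+(c/F^-(t))$ is convex. The weights are independent of the data, and $\E\tau_W=\tau$. Jensen's inequality and Theorem \ref{thm:main} give
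\[
\E\log_+\frac cq\ \le\ \E\log_+\frac{c}{F^-(n\tau_W)}\ \le\ \int_0^1\log_+\frac cu\,du=c .
\]
If $e\alpha\le1$, take $c=e\alpha$. On the event $q\le\alpha$ the left integrand is at least one, so $\Prob(q\le\alpha)\le e\alpha$. If $e\alpha>1$, this bound is trivial. Under $\tau\le0$, we have $p_B\ge q$.
\end{proof}

To remove \eqref{eq:S}, we transfer part of each coefficient to a deterministic shift. The next lemma shows that this only lightens the lower tail. It is a version of the Schur-convexity results for gamma tails in \cite{roosta}, and we include a proof.

\begin{lemma}\label{lem:tail}
Let $|x_i|\le\gamma$, and let $c_i$ lie between $0$ and $x_i$, endpoints included. Put
\[
Z=\sum_ix_iE_i-\gamma E_0,\qquad Z^\circ=\sum_i\{c_i+(x_i-c_i)E_i\}-\gamma E_0 .
\]
If $F_Z(t)\le e^{-3}$, then $F_{Z^\circ}(t)\le F_Z(t)$.
\end{lemma}

\begin{proof}
\textit{Step 1: $t\le\E Z-2\gamma$.} Since $\log F_Z$ is concave, $\log F_Z(\E Z)\ge\E\log F_Z(Z)=-1$. Equation \eqref{eq:one} with $c=-\gamma$ gives $f_Z\le F_Z/\gamma$. Hence $F_Z(\E Z-2\gamma)\ge e^{-3}$. The claim follows because $F_Z$ is strictly increasing wherever it is less than one.

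\textit{Step 2: a bound on the mode.} Let $B=\sum_ly_lE_l$ have at least three terms, with all $y_l\ne0$ and $y_l\le\gamma$. Its density $f$ is continuously differentiable and log-concave. Let $z_0$ be a mode, and let $f_l$ be the density of $B+y_lE'$.

Size-biasing each exponential gives $zf(z)=\sum_ly_lf_l(z)$, while \eqref{eq:one} gives $y_lf_l'=f-f_l$. Differentiating the first identity at $z_0$, and then rearranging it, yields
\[
f(z_0)=\sum_l\{f(z_0)-f_l(z_0)\},\qquad
(\E B-z_0)f(z_0)=\sum_ly_l\{f(z_0)-f_l(z_0)\}.
\]
Each term in braces is nonnegative, since $f_l$ is an average of translates of $f$. So $\E B-z_0$ is a weighted average of the $y_l$, and $z_0\ge\E B-\gamma$. In particular, $f'\ge0$ on $(-\infty,\E B-\gamma]$.

\textit{Step 3: moving one coefficient.} Replace one term $xE$ by $(x-u)+uE$, and let $u$ move from $x$ toward zero. Let $Y$ be the sum of the other terms, including any shifts already made. The total mean $\E Y+x=\E Z$ does not change.

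Put $z=t-x+u$. For $u\ne0$, differentiation and \eqref{eq:one} give
\[
\frac{d}{du}\Prob(Y+uE\le t-x+u)=f_{Y+uE}(z)-f_{Y+uE+uE'}(z)=u\,f'_{Y+uE+uE'}(z).
\]
By Step 1 and $u\ge-\gamma$,
\[
z\le\E Y+u-2\gamma\le\E(Y+uE+uE')-\gamma .
\]
Step 2 shows that the last factor in the derivative is nonnegative. The probability therefore does not increase as $|u|$ decreases, and it is continuous at $u=0$. Apply this to each coefficient in turn, stopping at $u=x_i-c_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
First suppose that each $X_i$ takes at most two values. The variables $X_i^\circ=X_i-c_i$ satisfy \eqref{eq:S} and $|X_i^\circ|\le\gamma$, and $c_i$ lies between $0$ and each value of $X_i$. Let $F^\circ$ be $F^-$ computed from $X^\circ$. By Lemma \ref{lem:tail}, for every sample and every $t$,
\[
F^-(t)\le\alpha\quad\Longrightarrow\quad F^\circ\Big(t-\sum_ic_i\Big)\le\alpha .
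\]
Take $t=\sum_i\{c_i+W_i(\tau_i-c_i)\}$ and apply Theorem \ref{thm:main} to $X^\circ$. This proves (a).

Taking $t=n\tau$ and applying Theorem \ref{thm:weak} to $X^\circ$ proves (b) for two-point laws. For general laws, condition on the mean-preserving two-point decomposition used in the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Limits to Validity for the Fixed Estimand}

\begin{example}\label{ex:factor}
Let $\gamma=1$, with $k$ variables constantly equal to $1$ and $k$ constantly equal to $-1$. Then $\tau=0$, and $p_B=\Prob(\Bin(2k,1/2)\ge k)$ is deterministic and tends to $1/2$. So no factor smaller than $2$ can hold at all levels in Theorem \ref{thm:weak}.

For small levels, we adapt an example from sampling without replacement \cite{rodriguez}. Let $X_1$ be Bernoulli$(\rho)$, let $m$ further variables equal $-\rho/m$, and take $\gamma=\rho/m$. Again $\tau=0$ and \eqref{eq:S} holds. With probability $\rho$,
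\[
p_B=1-(1+\rho/m)^{-(m+1)},
\]
which tends to $1-e^{-\rho}<\rho$ as $m\to\infty$. Thus, unless $\beta$ is restricted relative to $\gamma$, the unadjusted $p$-value is invalid for $\tau$ at arbitrarily small levels. Theorem \ref{thm:main} holds in both examples.
\end{example}

\end{document}
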